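\documentclass{article}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}

\title{On the density of theorems and of independent sentences\\ in first-order logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a uniformly random first-order sentence with $n$ symbols, counted up to renaming of bound variables. Under a condition on arities which holds for the languages of set theory and arithmetic, its logical equivalence class has an explicit limit law with finite support. Hence the theorems of every theory have a rational density. For ZF, ZFC and Peano arithmetic, assumed consistent, this density is $1/2$, and the independent sentences have density zero. More precisely, every nonempty property invariant under logical equivalence has probability $n^{-\theta+o(1)}$, where $\theta$ is a rational number which we characterize. Every theory can therefore be decided in polynomial time outside a fraction $O(n^{-A})$ of the sentences, for any $A$, and no algorithm does better for an undecidable theory. Finally, we give the $j$th De Bruijn index an arbitrary nondecreasing size $c(j)$ and prove that the sentences independent of ZFC have density zero if and only if $\liminf c(j)/\log j=0$.
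\end{abstract}

\section{Introduction}

This paper determines the probability that a large random first-order sentence is provable, refutable or independent in a given theory. A sentence is a tree in which every variable points to a quantifier above it, so it has the same combinatorial nature as a closed lambda-term. Bodini, Gardy, Gittenberger and Go{\l}\k{e}biewski \cite{BGGG} count lambda-terms by their number of nodes, up to renaming of bound variables. As the generating function diverges, they bound the number or the nesting of the binders, and in their conclusion they propose formulas of quantified logic as a further subject. We adopt their notion of size and impose no such bound.

The purpose of such enumerations is to learn what a typical logical expression means. For propositional formulas much is known. Densities of tautologies were computed by Moczurad, Tyszkiewicz and Zaionc \cite{MTZ}. Random and/or trees induce a limit law on Boolean functions \cite{LS,CFGG}, and Kozik \cite{Ko} related the probability of a function to its complexity. For expressions with binders, David et al.\ \cite{DGKRTZ} proved that almost all lambda-terms are strongly normalizing when variables have size zero. Bodini \cite{Bo} recently counted closed non-vacuous monadic formulas up to a bounded factor, which is a purely syntactic result.

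For first-order theories, the results we know of suggest that incompleteness is common. Calude and J\"urgensen \cite{CJ} argue so for strings over a finite alphabet. Rybalov \cite{Ry} proved, for another representation of formulas, that arithmetic remains incomplete on every set of density one. Zaionc asked whether ZF and ZFC are asymptotically equivalent, and Bendkowski \cite{Be}, in the work closest to ours, showed that they are not when variables are De Bruijn indices written in unary.

With the size of \cite{BGGG} the opposite happens. We prove that the theorems of any theory have a rational density, given by a finite recursion. It equals $1/2$ for ZF, ZFC and Peano arithmetic (PA), which we assume consistent throughout. So these theories decide almost every sentence. Validity, too, is decidable on a set of density one, as Hamkins and Miasnikov \cite{HM} showed for the halting problem. We then find the polynomial order of every rare logical property, independence included. Finally, we determine exactly which sizes of variables make incompleteness rare in set theory, and thereby answer Zaionc's question for each of them.

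We need no asymptotic equivalent for the number of sentences. Our first estimates follow the elementary bounds of \cite{DGKRTZ,BGGJ}, and the comparison of classes of terms by injections is also used in \cite{DGKRTZ}. The idea of reading the meaning of a formula from the top of its tree comes from the theory of and/or trees \cite{LS,Ko,BM}.

Section~\ref{sec:description} contains the definitions and two general tools. In Section~\ref{sec:enum} we estimate quotients of counting sequences, and in Section~\ref{sec:spine} we use them to describe the top of a random sentence. The main results are the limit law in Section~\ref{sec:density}, the exponents and their algorithmic consequences in Section~\ref{sec:rare}, and the threshold for the size of variables in Section~\ref{sec:cost}.

\section{A combinatorial description for sentences}
\label{sec:description}

\subsection{Representation as enriched trees}

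Fix a finite signature with at least one relation symbol. Relation symbols have positive arity, and equality, if present, counts as a binary one. Constants are function symbols of arity zero. Structures are nonempty. Terms and formulas are given by
\[
t::=x\mid F(t,\dots,t),\qquad
\ph::=R(t,\dots,t)\mid\neg\ph\mid\ph\wedge\ph\mid\ph\vee\ph\mid\forall x\,\ph\mid\exists x\,\ph .
\]
We identify a formula with its syntax tree, up to renaming of bound variables. Its \emph{size} is its number of nodes, where $\forall x$ and $\exists x$ are single nodes. The leaves are the variables and constants. The \emph{formula nodes} are the relation symbols, the \emph{unary nodes} $\neg,\forall,\exists$ and the \emph{binary nodes} $\wedge,\vee$.

Let $\cF(m,N)$ be the set of formulas of size $N$ with free variables among $x_1,\dots,x_m$, and let $f(m,N)$ be its cardinality. Put $f_n=f(0,n)$, and let $\ph_n$ be uniform in $\cF(0,n)$. A \emph{property} is a nonempty set $\cP$ of sentences closed under logical equivalence. Its \emph{density} is $\lim_n\PP(\ph_n\in\cP)$, if the limit exists. We write w.h.p.\ for ``with probability tending to one'', and $C$ for constants which may change from line to line.

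Let $r$ be the largest arity of a relation symbol. Let $K$ be the largest arity of a function symbol, or $1$ if there is none of positive arity. \emph{We assume throughout that $K\le r+1$.} In the presence of equality this allows all function symbols of arity at most three. Set
\[
\gamma=\max\Bigl\{\frac r{r+2},\frac{K-1}K\Bigr\},\qquad \kappa=\frac{\gamma}{r+1},\qquad \alpha=(r+2)\kappa .
\]
Since $\gamma\le r/(r+1)$, we have $\gamma<\alpha<1$. For set theory and for arithmetic, $\gamma=\frac12$, $\kappa=\frac16$ and $\alpha=\frac23$.

\begin{definition}
The \emph{level} of a node is the number of quantifiers strictly above it. Its \emph{sign} is $+$ or $-$ according as the number of negations strictly above it is even or odd. The \emph{effective label} of a quantifier or binary node is its label if its sign is $+$, and the dual label otherwise.
\end{definition}

\begin{remark}\label{rem:sym}
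Exchanging $\forall$ and $\exists$, or $\wedge$ and $\vee$, at one node preserves the size. So if we condition on everything in $\ph_n$ except these labels, the effective labels are independent and uniform.
\end{remark}

\subsection{Templates}

\begin{definition}
A \emph{template} is an expression
\[
T[X]=\bar Q_1\bigl(\pm\psi_1\circ_1\bar Q_2(\pm\psi_2\circ_2\cdots\bar Q_J(\pm\psi_J\circ_JX)\cdots)\bigr).
\]
Here $\circ_j\in\{\wedge,\vee\}$, $\pm\psi$ means $\psi$ or $\neg\psi$, and the $\bar Q_j$ are possibly empty strings of quantifiers which together bind exactly the free variables of the \emph{side formulas} $\psi_j$. The template is \emph{complete} if $T[\bot]\equiv T[\top]$, and this sentence is then its \emph{value}.
\end{definition}

A path which descends from the root of a sentence through formula nodes defines a template. The side formulas are the subtrees branching off the path. We push the negations of the path downwards by De Morgan's laws, and omit the quantifiers of the path whose variables occur in no side formula.

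A side formula $\psi_j$ is \emph{separated} if its free variables occur in no other side formula. Its \emph{closure} is then $\pm\psi_j$ preceded by the quantifiers of these variables, in their original order. A \emph{stopping pair} consists of two separated side formulas with the same closure and different connectives.

\begin{lemma}\label{lem:template}
\begin{itemize}
\item[(i)] If $T$ is the template of a path in $\ph$, then $T[\bot]\models\ph\models T[\top]$. In particular, if $T$ is complete, then $\ph$ is equivalent to its value.
\item[(ii)] Replacing a separated side formula by its closure, and deleting its quantifiers from the $\bar Q_i$, preserves $T[\bot]$ and $T[\top]$ up to equivalence.
\item[(iii)] A template with a stopping pair is complete.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We have $\ph\equiv T'[\chi]$ for some formula $\chi$, where $T'$ retains the omitted quantifiers. The hole occurs positively, and these quantifiers are vacuous in $T'[\bot]$ and $T'[\top]$.

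(ii) Let $D[\cdot]$ be a context with one positive hole, which does not contain $x$ and binds no free variable of $\chi$. Fix a structure and the values of the other free variables. Then $D[\chi]$ is a monotone function of the truth value of $\chi$, hence a constant or the identity. In both cases $Qx\,D[\chi]$ and $D[Qx\,\chi]$ agree. Apply this to the quantifiers of the side formula, the innermost one first.

(iii) Apply (ii) to both formulas. In any structure their common closure is true or false, so one of the two connectives ignores the operand containing $X$.
\end{proof}

\subsection{The distribution of negations}

Let $\ph^\circ$ be obtained from $\ph$ by erasing all negations. Let $\nu$ be the number of erased nodes and $p$ the number of formula nodes of $\ph^\circ$. Given $\ph_n^\circ$, the lengths of the chains of negations directly above these nodes form a uniform composition of $\nu$ into $p$ nonnegative parts. The probability that the root of $\ph_n$ is a negation is therefore
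\begin{equation}\label{eq:rootneg}
\frac{f_{n-1}}{f_n}=\EE\,\frac{\nu}{\nu+p-1}.
\end{equation}

\begin{lemma}\label{lem:parity}
Let $(\nu_1,\dots,\nu_p)$ be a uniform composition of $\nu$ into nonnegative parts, and let $I$ be a set of indices with $g\le|I|\le p-g$. If $\nu/p\to0$ and $g\nu/p\to\infty$, then $\EE(-1)^{\sum_{i\in I}\nu_i}\to0$.
\end{lemma}

\begin{proof}
Form $g$ disjoint pairs $(i,i')$ with $i\in I$ and $i'\notin I$. Exchange $\nu_i$ and $\nu_{i'}$ in the first pair where their parities differ. This is a sign-reversing involution, so it suffices to show that such a pair exists w.h.p. A given pair takes the values $(1,0)$ with probability
\[
\frac{\nu(p-1)(p-2)}{(\nu+p-1)(\nu+p-2)(\nu+p-3)}\sim\frac\nu p .
\]
Since $\nu\to\infty$, two given pairs likewise do so with probability $\sim(\nu/p)^2$. Chebyshev's inequality completes the proof.
\end{proof}

\begin{definition}
A sentence is \emph{$J$-regular} if it has a path from the root which, at each of its first $J$ binary nodes, continues to a quantifier while the other child is an atom. We denote these atoms by $a_1,\dots,a_J$ and their levels by $m_1<\dots<m_J$, and put $m_0=0$.
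\end{definition}

The $J$ binary nodes are uniquely determined. If $\ph$ is $J$-regular, then so is $\ph^\circ$, with the same atoms and levels.

\begin{lemma}\label{lem:signs}
Suppose that $\ph_n$ is w.h.p.\ $(J+1)$-regular, and that $\nu/p\to0$ and $(m_{i+1}-m_i)\nu/p\to\infty$ in probability for $0\le i\le J$. Then the law of the signs of $a_1,\dots,a_J$, given $\ph_n^\circ$, tends in probability to the uniform law on $\{+,-\}^J$.
\end{lemma}

\begin{proof}
Take a nonempty set of these atoms, and let $i$ be its largest index. The product of their signs is $(-1)^{\sum_{v\in I}\nu_v}$, where $I$ is the symmetric difference of the paths leading to them in $\ph_n^\circ$. The set $I$ contains the quantifiers numbered $m_{i-1}+1,\dots,m_i$ from the root and avoids those numbered $m_J+1,\dots,m_{J+1}$. By Lemma~\ref{lem:parity}, all nontrivial Fourier coefficients of the law tend to zero.
\end{proof}

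\section{Enumeration of formulas with few free variables}
\label{sec:enum}

In this section $0<\delta<1$ is arbitrary and fixed, $N\to\infty$, and all estimates are uniform for $0\le m\le N^{1-\delta}$. We put $u=\lfloor N/\log N\rfloor$.

\subsection{Leaves and quantifiers of a typical formula}

A \emph{shape} is a formula whose leaf labels have been erased. There are at most $C^N$ shapes of size $N$. If the signature has $b$ constants and $h_v$ is the level of the leaf $v$, then
\begin{equation}\label{eq:shapes}
f(m,N)=\sum_{\text{shapes}}\ \prod_{\text{leaves }v}(m+b+h_v).
\end{equation}
Consider a shape with $q$ quantifiers and $\ell$ leaves. Let $k_R$ run through the arities of its relation nodes and $k_F$ through the positive arities of its function nodes. Then $\ell=\sum k_R+\sum(k_F-1)$ and $N-q+1\ge\sum(k_R+2)+\sum k_F$, whence
\begin{equation}\label{eq:leaves}
\ell\le\gamma(N-q+1).
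\end{equation}
For $q=0$ and every size at least $r+1$, this bound is attained up to an additive constant. Indeed, take a conjunction of atoms of arity $r$, or a single atom built with a function symbol of arity $K$, and adjust the size by negations.

Let $G(S,x)$ be the sum of $x^\ell$ over the quantifier-free shapes of size $S$. Then $G(S,x)\ge x^{\gamma S-C}$ for $x\ge1$ and $S\ge r+1$. A prefix of $u$ quantifiers gives
\begin{equation}\label{eq:lower}
f(m,N)\ge G(N-u,u)\ge u^{\gamma N}e^{-CN}.
\end{equation}

\begin{lemma}\label{lem:typical}
There is $c_0>0$ such that, for every $0<\eps\le\gamma/2$, a uniform element of $\cF(m,N)$ has w.h.p.\ at least $(\gamma-\eps)N$ leaves, a leaf of level at least $c_0u$, and at most $(1+\eps)u$ quantifiers.
\end{lemma}

We call such formulas, and their shapes, \emph{typical}.

\begin{proof}
At most $C^N(2N)^{(\gamma-\eps)N}$ formulas violate the first condition, and at most $C^N(2c_0u)^{\gamma(N+1)}$ violate the second. For small $c_0$ both numbers are negligible by \eqref{eq:lower}.

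Now let $q=tu$ with $t\ge1+\eps$. By \eqref{eq:leaves}, the number of formulas with $q$ quantifiers is at most
\[
2^q\binom Nq G(N-q,m+b+q)\le\Bigl(\frac{2eN}{u}\Bigr)^{q}(t+o(1))^{\gamma(N+1)}G(N-q,u).
\]
Forming conjunctions with shapes of size $q-u-1$ shows that
\[
f(m,N)\ge G(N-u,u)\ge u^{\gamma(q-u)-C}G(N-q,u).
\]
So these formulas have proportion at most $\exp(-\gamma N(t-1-\log t)+o(tN))$, uniformly in $t$. As $(t-1-\log t)/t$ is bounded away from zero for $t\ge1+\eps$, the sum over $q$ is $o(1)$.
\end{proof}

\subsection{Quotients of consecutive coefficients}

\begin{prop}\label{prop:ratio}
We have $f(m,N+1)/f(m,N)=N^{\gamma+o(1)}$.
\end{prop}

\begin{proof}
Adding a quantifier at the root gives $f(m,N+1)\ge f(m+1,N)$. In a typical shape every factor in \eqref{eq:shapes} is at most $(1+2\eps)u$. Hence
\[
f(m+1,N)\ge\frac12\Bigl(1+\frac1{(1+2\eps)u}\Bigr)^{(\gamma-\eps)N}f(m,N).
\]
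This proves the lower bound, since $\eps$ is arbitrary.

For the upper bound, call a non-leaf node \emph{terminal} if all its children are leaves. We define three kinds of \emph{sites}, each with a deletion:
\begin{itemize}
\item a function node of positive arity with at most one non-leaf child is replaced by that child, or by its first child if there is none;
\item a terminal relation node with a binary parent is removed, together with its leaves and its parent;
\item a negation is removed.
\end{itemize}
Each deletion removes $d$ nodes, where $1\le d\le r+2$, and at most $\gamma d$ of them are leaves.

Suppose that a formula has $x$ sites, $y$ terminal nodes and $q$ quantifiers. It has fewer than $y$ nodes with two or more non-leaf children, and at most $y$ relation nodes. So it has at most $2y+q+x$ non-leaf nodes. A terminal node which is not a site is the root or the child of a unary node, so $y\le x+q+1$. There are at least $(N-1)/(r+1)$ non-leaf nodes, and therefore a typical formula has at least $N/C$ sites.

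A deletion of $d$ nodes can be undone in at most $CN(2N)^{\gamma d}$ ways. Double counting and the lower bound already proved give
\[
f(m,N)\le C\sum_{d=1}^{r+2}N^{\gamma d}f(m,N-d)\le N^{\gamma+o(1)}f(m,N-1).\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:nu}
For $\ph_n$ we have $\nu/p\to0$ in probability. For every $\eta>0$, w.h.p.\ $\nu/p\ge n^{-\gamma-\eta}$.
\end{corollary}

\begin{proof}
The first claim follows from \eqref{eq:rootneg}. Distributing $\nu+1$ negations over $\ph_n^\circ$ instead of $\nu$ gives $f_{n+1}/f_n\ge\EE[(\nu+p)/(\nu+1)]$. By Markov's inequality, $p/(\nu+1)\le n^{\gamma+\eta/2}$ w.h.p. We may assume $\gamma+\eta<1$. Then $\nu\ge1$ w.h.p., because $p\ge n^{1-o(1)}$ by Lemma~\ref{lem:typical}, and the second claim follows.
\end{proof}

\begin{lemma}\label{lem:large}
For every $A$ there is $B$ such that, for large $N$, the following formulas make up at most a fraction $N^{-A}$ of $\cF(m,N)$: the atoms, and the formulas with a binary root whose two operands have size greater than $B$.
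\end{lemma}

\begin{proof}
There are at most $C^N(2N^{1-\delta})^{\gamma(N+1)}$ atoms, which is a superpolynomially small fraction by \eqref{eq:lower}. It remains to sum
\[
\rho_s=f(m,s)f(m,N-1-s)/f(m,N)
\]
over $B<s\le(N-1)/2$. If $s\le N^{1-\delta/2}$, then $f(m,s)\le C^s(3N^{1-\delta/2})^{\gamma(s+1)}$ by \eqref{eq:leaves}. Applying Proposition~\ref{prop:ratio} $s+1$ times gives $\rho_s\le N^{-\gamma\delta(s+1)/3}$. The sum of these terms is small enough if $B$ is large.

If $s>N^{1-\delta/2}$, then $m\le s^{1-\delta/2}$, so Lemma~\ref{lem:typical} applies to both sizes. Take typical shapes $\psi$ and $\chi$ of sizes $s$ and $N-1-s$. Replace the leftmost atom $a$ of maximal level in $\chi$ by $a\wedge\psi$. Each of the at least $\gamma s/2$ leaves of $\psi$ had at most $2u$ possible labels, and gains at least $c_0u/3$ more. Every resulting shape arises from at most $N$ pairs. Thus $\rho_s\le4N(1+c_0/6)^{-\gamma s/2}$, which is superpolynomially small.
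\end{proof}

\section{The spine of a random sentence}
\label{sec:spine}

\subsection{The weight of a template}

Proposition~\ref{prop:ratio} suggests that each node of a side formula costs a factor $n^{-\gamma}$. We shall see that each side formula and each quantifier of a template has about $n^\alpha$ possible positions. The following definition records the balance.

\begin{definition}
Let $s_j$ be the size of the side formula $\psi_j$ of a template $T$, not counting the sign. Let $k_j$ be the number of its free variables which occur in no earlier side formula. The \emph{weight} of $T$ is
\[
w(T)=\sum_{j=1}^Jw_j,\qquad w_j=(r+1)s_j-(r+2)k_j-1 .
\]
A side formula is \emph{isolated} if it is separated and $w_j=0$. The \emph{core} of $T$ is obtained by deleting the isolated side formulas with their connectives and quantifiers.
\end{definition}

With $S=\sum_j(s_j+1)$ and $d=J+\sum_jk_j$ we have
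\begin{equation}\label{eq:weight}
\kappa\,w(T)=\gamma S-\alpha d .
\end{equation}

\begin{definition}
A \emph{prime sentence} is one of the finitely many expressions
\[
Q_1x_1\cdots Q_rx_r\,{\pm R(y_1,\dots,y_r)},
\]
where $R$ has arity $r$ and $(y_1,\dots,y_r)$ is a permutation of $(x_1,\dots,x_r)$.
\end{definition}

\begin{lemma}\label{lem:weight}
\begin{itemize}
\item[(i)] We have $w_j\ge0$, with equality exactly when $\psi_j$ is a relation symbol of arity $r$ applied to $r$ distinct new variables. In particular, the closure of an isolated side formula is prime.
\item[(ii)] The core has weight $w(T)$, and its side formulas have total size at most $Cw(T)$.
\item[(iii)] From $T$ one can compute in polynomial time a sentence of size at most $C(w(T)+1)$ which is equivalent to $T[\bot]$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $\psi_j$ have $e$ non-leaf nodes and $\ell$ leaves. One of the former has at most $r$ children and the others have at most $r+1$, so $\ell\le re$. Hence
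\[
w_j=(r+1)e-\ell-1+(r+2)(\ell-k_j)\ge e-1 ,
\]
and $w_j=0$ exactly when $e=1$ and $k_j=\ell=r$. We also obtain $s_j\le(r+1)(w_j+1)$.

(ii) The deletions do not change the other $w_j$. The side formulas of positive weight have total size at most $2(r+1)w(T)$. Those of weight zero have pairwise disjoint sets of variables. If such a formula is not isolated, it shares a variable with one of positive weight. So there are at most $2(r+1)w(T)$ of them in the core.

(iii) Replace the isolated side formulas by their closures. The $O(w(T))$ quantifiers and side formulas of the core cut these prime sentences into runs. A run acts on the formula $Y$ below it as $Y\mapsto\beta'\vee(\beta''\wedge Y)$, where $\beta'$ and $\beta''$ are Boolean functions of the finitely many prime sentences. Their truth tables yield expressions of bounded size. Finally, write $\bot$ as a fixed contradictory sentence.
\end{proof}

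\subsection{Exploring the spine}

The \emph{spine} is the path from the root which enters the larger operand at each binary node (the left one in case of a tie) and stops at an atom. We reveal it one node at a time, together with the side formulas.

Fix $A>0$, put $\delta=(1-\alpha)/3$, and take $B\ge r+1$ from Lemma~\ref{lem:large} for the exponent $A+1$. A step is \emph{bad} if it meets the final atom or a side formula of size greater than $B$. We perform at most $n^{1-2\delta}$ steps and stop at the first bad one. Before each step the unrevealed subformula is uniform in some $\cF(m,N)$ with $n/2\le N\le n$ and $m\le N^{1-\delta}$. So a bad step occurs with total probability $O(n^{-A})$.

By Proposition~\ref{prop:ratio}, the following estimates hold at step $t$, conditionally on the past and uniformly:
\begin{align}
\PP(\text{a negation})&=n^{-\gamma+o(1)},\label{eq:neg}\\
\PP(\text{a prescribed side formula in }\cF(m,s))&=n^{-\gamma(s+1)+o(1)}\qquad(s\le B),\label{eq:side}\\
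\PP(\text{some side formula of size at most }B)&\le n^{-\alpha+o(1)}\max(1,t/n^\alpha)^B.\label{eq:hazard}
\end{align}
For \eqref{eq:hazard}, note that $O(t^k)$ side formulas of size $s\le B$ have exactly $k$ free variables, and that $\gamma(s+1)\ge\alpha(k+1)$ by \eqref{eq:weight} and Lemma~\ref{lem:weight}(i).

\begin{prop}\label{prop:spine}
Fix an integer $W\ge1$ and a sufficiently small $\eta>0$. Let $T_n$ be the template of the first $\tau=\lfloor n^{\alpha+\eta}\rfloor$ steps, or of the steps before the first bad one if that comes earlier.
\begin{itemize}
\item[(i)] $\PP(w(T_n)\ge W)\le n^{-\kappa W+C\eta+o(1)}$, where $C$ does not depend on $\eta$.
\item[(ii)] With probability $1-O(n^{-A})$, the template $T_n$ has at least $n^\eta$ side formulas.
\item[(iii)] The probability that $w(T_n)<W$ and $T_n$ has no stopping pair is $O(n^{-A})$.
\end{itemize}
\end{prop}

\begin{proof}
(i) Cut $T_n$ after the first side formula at which the accumulated weight reaches $W$. The core of this part has weight between $W$ and $W+(r+1)B$. By Lemma~\ref{lem:weight}(ii) it belongs to a finite set which does not depend on $n$ or $\eta$. Fix such a core, with $S$ and $d$ as in \eqref{eq:weight}. There are at most $\tau^d$ choices for the steps at which its quantifiers and side formulas appear. Once these are chosen, the side formulas are prescribed. By \eqref{eq:side} the total probability is at most
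\[
\tau^dn^{-\gamma S+o(1)}\le n^{-\kappa W+d\eta+o(1)}.
\]

(ii) We compare with binomial variables, counting all steps from the first bad one onwards as successes. For small $\eta$, each step meets a quantifier with conditional probability $1-o(1)$, by \eqref{eq:neg} and \eqref{eq:hazard}. So the level after $\tau/2$ steps is at least $\tau/4$, except with superpolynomially small probability. Each later step then meets a side formula with conditional probability at least $(\tau/4)^rn^{-\gamma(r+2)+o(1)}$. Since $\alpha(r+1)=\gamma(r+2)$, the corresponding binomial variable has mean $n^{(r+1)\eta+o(1)}$, and Chernoff's bound applies. Discarding the event of a bad step costs $O(n^{-A})$.

(iii) Condition as in Remark~\ref{rem:sym}. This determines the spine, the weight, the signs and the isolated side formulas. If $w(T_n)<W$ and the event in (ii) holds, then at least $n^\eta/C$ isolated side formulas have the same sign, relation symbol and order of arguments. Each of them independently has only universal quantifiers and the connective $\wedge$ with probability $2^{-r-1}$, and likewise for $\vee$. So there is a stopping pair except with probability at most $2(1-2^{-r-1})^{n^\eta/C}$.
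\end{proof}

\section{The density of theorems}
\label{sec:density}

\subsection{The limit law}

Let $\beta_1,\beta_2,\dots$ be uniform prime sentences and let $\circ_1,\circ_2,\dots$ be uniform in $\{\wedge,\vee\}$, all independent. Almost surely the template
\begin{equation}\label{eq:limit}
\beta_1\circ_1(\beta_2\circ_2\cdots(\beta_J\circ_JX)\cdots)
\end{equation}
has a stopping pair for all large $J$. Its value $\Phi$ then no longer depends on $J$, up to equivalence. As a Boolean combination of prime sentences, $\Phi$ ranges over finitely many equivalence classes.

\begin{theorem}\label{thm:limit}
We have $\PP(\ph_n\in\cP)\to\PP(\Phi\in\cP)$, uniformly over all properties $\cP$. The limit is a rational number.
\end{theorem}

\begin{proof}
Fix $J$, and apply Proposition~\ref{prop:spine} with $A=W=1$ and $\eta$ so small that $C\eta<\kappa$ and $\gamma+(B+2)\eta<\alpha$. W.h.p.\ $T_n$ has more than $J+1$ side formulas, all of them isolated.

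Consider the $\lceil n^{\gamma+2\eta}\rceil$ steps which follow the start, or one of the first $J+1$ binary nodes. By \eqref{eq:hazard} and \eqref{eq:neg}, w.h.p.\ none of them meets a side formula, the first one meets a quantifier, and so do at least half of them. Thus $\ph_n$ is w.h.p.\ $(J+1)$-regular with $m_{i+1}-m_i\ge n^{\gamma+2\eta}/2$. By Corollary~\ref{cor:nu} and Lemma~\ref{lem:signs}, the signs of $a_1,\dots,a_J$ are asymptotically uniform and independent.

Permuting the arguments of some $a_i$, or changing its relation symbol to another of arity $r$, preserves the size, the signs and the structure just described. Together with Remark~\ref{rem:sym}, this shows that the closures and connectives of the first $J$ side formulas converge in law to $(\beta_j,\circ_j)_{j\le J}$. By Lemma~\ref{lem:template}, $|\PP(\ph_n\in\cP)-\PP(\Phi\in\cP)|$ is at most $o(1)$ plus the probability that \eqref{eq:limit} has no stopping pair. Now let $J\to\infty$.

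Substituting $\bot$ and $\top$ in \eqref{eq:limit} gives a pair of equivalence classes. As $J$ grows, these pairs form a finite Markov chain with rational transition probabilities. The limit is one of its absorption probabilities, and hence rational.
\end{proof}

\subsection{Computing the densities}

Let $\Gamma$ be any consistent theory. Let $\Omega$ be the finite set of truth assignments to the prime sentences which occur in models of $\Gamma$. We identify a prime sentence with the subset of $\Omega$ on which it is true. For $U\subseteq\Omega$ and a uniform prime sentence $\beta$, define
\begin{equation}\label{eq:pi}
\pi(\emptyset)=1,\qquad \pi(U)=\tfrac12\,\EE\bigl[\pi(U\setminus\beta)\bigm|\beta\cap U\ne\emptyset\bigr]\quad(U\neq\emptyset).
\end{equation}

\begin{corollary}\label{cor:density}
The sentences provable in $\Gamma$ have density $\pi(\Omega)$, and so do the refutable ones. We have $\pi(\Omega)=\frac12$ if and only if $\Gamma$ decides every prime sentence. This is the case for ZF, ZFC and PA.
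\end{corollary}

\begin{proof}
Let $\pi'(U)$ be the probability that $\Phi$ is true throughout $U$. Negation permutes the prime sentences, so $\PP(U\subseteq\beta)=\PP(\beta\cap U=\emptyset)$. Conditioning on $(\beta_1,\circ_1)$ gives
\[
\pi'(U)=\tfrac12\PP(\beta\cap U=\emptyset)\,\pi'(U)+\tfrac12\EE\,\pi'(U\setminus\beta),
\]
which rearranges to \eqref{eq:pi}. By duality $\neg\Phi$ has the same law as $\Phi$.

If $|\Omega|=1$, then $\pi(\Omega)=\frac12$. Otherwise some prime sentence meets $\Omega$ without containing it, and \eqref{eq:pi} gives $\pi(\Omega)<\frac12$.

The prime sentences for equality are decided once there are two elements. This settles PA in the language $\{0,S,+,\times,=\}$. ZF proves $\exists x\exists y\,(x\in y)$ and $\forall x\exists y\,(x\in y)$. It refutes $\forall x\forall y\,(x\in y)$, $\exists x\forall y\,(x\in y)$, $\forall x\exists y\,(y\in x)$ and $\exists x\forall y\,(y\in x)$. Up to equivalence and negation, these are all the prime sentences for $\in$.
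\end{proof}

\begin{remark}
For the empty theory we obtain the density of valid sentences. If equality is the only relation symbol, then $\Omega$ has two elements and its four subsets are equally likely. The density is $\frac12\cdot\frac13(\frac12+\frac12+1)=\frac13$. For a single unary predicate without equality, $\Omega$ has three elements and the density is $\frac12\cdot\frac14(\frac13+\frac13+\frac12+\frac12)=\frac5{24}$.
\end{remark}

\section{The probability of rare properties}
\label{sec:rare}

\subsection{The exponent of a property}

Let $w(\cP)$ be the least weight of a complete template whose value lies in $\cP$. It is finite, since every sentence $\psi$ is the value of $\psi\wedge(\psi\vee X)$. Let $L(\cP)$ be the least size of a sentence in $\cP$. The next theorem is a first-order counterpart of Kozik's relation between probability and complexity \cite{Ko}.

\begin{theorem}\label{thm:exponent}
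For every property $\cP$,
\[
\PP(\ph_n\in\cP)=n^{-\kappa\,w(\cP)+o(1)},\qquad\text{as }n\to\infty .
\]
Moreover $L(\cP)/C-1\le w(\cP)\le2(r+1)L(\cP)$, where $C$ depends only on the signature.
\end{theorem}

\begin{proof}
The bounds on $w(\cP)$ follow from Lemma~\ref{lem:weight}(iii) and from the template $\psi\wedge(\psi\vee X)$.

Put $W=w(\cP)$. The upper bound on the probability is trivial if $W=0$. Otherwise apply Proposition~\ref{prop:spine} with $A>\kappa W$. If $\ph_n\in\cP$ and $T_n$ is complete, then its value lies in $\cP$, so $w(T_n)\ge W$. Parts (i) and (iii) give $\PP(\ph_n\in\cP)\le n^{-\kappa W+C\eta+o(1)}$, and $\eta$ is arbitrarily small.

For the lower bound take a complete template $T$ of weight $W$ with value in $\cP$, and let $S$ and $d$ be as in \eqref{eq:weight}. List its $d$ items, that is, its quantifiers and side formulas, from the top. Let $g=\lfloor n^{\alpha-\eta}\rfloor$ with $\gamma+2\eta<\alpha$, and let $\chi$ be uniform in $\cF(0,n-S)$. By \eqref{eq:hazard} and \eqref{eq:neg}, w.h.p.\ $\chi^\circ$ begins with at least $(2d+1)g$ quantifiers.

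Choose integers $l_1,\dots,l_d$ with $(2i-1)g<l_i\le2ig$. Say that $\chi$ \emph{fits} them if $\chi^\circ$ begins in this way and the following holds for each $i$:
\begin{itemize}
\item if item $i$ is a quantifier, the $l_i$th quantifier of $\chi$ has it as effective label;
\item if item $i$ is a side formula, the $l_i$th quantifier of $\chi$ has its sign.
\end{itemize}
Any nonempty symmetric difference of the paths to these $d$ quantifiers contains at least $g$ nodes of $\chi^\circ$ and avoids at least $g$. By Corollary~\ref{cor:nu}, Lemma~\ref{lem:parity} and Remark~\ref{rem:sym}, $\chi$ fits with probability $2^{-d}+o(1)$, uniformly in $(l_i)$.

If $\chi$ fits, insert a binary node with the required effective label directly above each quantifier chosen for a side formula. Attach that side formula on the left, and bind its free variables by the quantifiers chosen for them. The result has size $n$ and a path with template $T$, so it lies in $\cP$. Deleting the first $J$ binary nodes of its rightmost path, with their left operands, recovers $\chi$. The $l_i$ are recovered too, because each quantifier of $T$ binds a variable of some side formula. Therefore
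\[
\PP(\ph_n\in\cP)\ge(2^{-d}+o(1))\,g^d\,\frac{f_{n-S}}{f_n}=n^{-\kappa W-d\eta+o(1)},
\]
and again $\eta$ is arbitrarily small.
\end{proof}

\begin{corollary}\label{cor:goedel}
Let $\Gamma$ be a consistent recursively axiomatized extension of ZF or of PA, in the same language. The proportion of sentences of size $n$ which are independent of $\Gamma$ is $n^{-\theta+o(1)}$, where $\theta$ is a positive integer multiple of $\frac16$. Up to absolute constant factors, $\theta$ is the size of the shortest independent sentence.
\end{corollary}

\begin{proof}
Independent sentences exist by the G\"odel--Rosser theorem. The value of a complete template of weight zero is a Boolean combination of prime sentences, so $\Gamma$ decides it. Hence $w(\cP)\ge1$ in Theorem~\ref{thm:exponent}.
\end{proof}

\subsection{Deciding almost all sentences}

\begin{theorem}\label{thm:algo}
Let $\Gamma$ be any consistent theory.
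\begin{itemize}
\item[(i)] For every $A$ there is a polynomial-time algorithm which either correctly classifies a sentence as provable, refutable or independent, or gives no answer, and which gives no answer on a fraction $O(n^{-A})$ of the sentences of size $n$.
\item[(ii)] If $\Gamma$ is undecidable, then for every algorithm for provability in $\Gamma$ which never answers wrongly there is $A$ such that it gives no answer on a fraction at least $n^{-A}$, for all large $n$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Choose $W>A/\kappa$. The algorithm searches the spine for an initial part whose template has weight less than $W$ and a stopping pair. By Proposition~\ref{prop:spine} it fails with probability $O(n^{-A})$. If it succeeds, Lemma~\ref{lem:weight}(iii) yields an equivalent sentence of size at most $CW$, whose status is read from a finite table.

(ii) This is the amplification argument of Myasnikov and Rybalov \cite{MR}. Suppose that the algorithm answers on some member of every equivalence class. Given $\psi$, we could enumerate the sentences equivalent to it and run the algorithm on all of them in parallel. This would decide $\Gamma$. So the algorithm is silent on a whole class, and Theorem~\ref{thm:exponent} applies to that class.
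\end{proof}

\begin{remark}
The table in (i) exists because it is finite. For an undecidable theory it cannot be computed from $A$.
\end{remark}

\section{Constant vs.\ growing size of variables}
\label{sec:cost}

We now determine how these phenomena depend on the size of variables. In this section the signature has no function symbols. The \emph{De Bruijn index} of an occurrence of a variable is $j$ if its binder is the $j$th quantifier on the way up to the root. A tree with indices at its leaves is a sentence exactly when no index exceeds the level of its leaf.

Let $c(1)\le c(2)\le\cdots$ be positive integers. We give the index $j$ size $c(j)$, and every other node size one. The symbols $f_n$ and $\ph_n$ now refer to this size. Remark~\ref{rem:sym}, equation \eqref{eq:rootneg} and Lemmas~\ref{lem:template}--\ref{lem:signs} remain valid. A \emph{quantified atom} is a sentence which consists of an atom preceded by quantifiers for its variables.

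\begin{theorem}\label{thm:cost}
\begin{itemize}
\item[(i)] Suppose that $\liminf_{j\to\infty}c(j)/\log j=0$. If a consistent theory decides all quantified atoms, then its provable sentences have density $\frac12$, and so do its refutable sentences.
\item[(ii)] Otherwise $\limsup_n\PP(\ph_n\in\cP)>0$ for every property $\cP$.
\end{itemize}
\end{theorem}

ZF decides all quantified atoms, using foundation for $x\in x$. It does not prove the axiom of choice, and ZFC is incomplete. We thus obtain the following answer to Zaionc's question.

\begin{corollary}
In the language of set theory the following are equivalent:
\begin{itemize}
\item[(a)] the sentences independent of ZFC have density zero;
\item[(b)] the theorems of ZFC which are not theorems of ZF have density zero;
\item[(c)] $\liminf_{j\to\infty}c(j)/\log j=0$.
\end{itemize}
\end{corollary}

Part (ii) of the theorem is the familiar padding argument (\emph{cf.}\ \cite{Be,Ry}). If $c(j)\ge\eps\log j$ for all $j$, then $\sum_jz^{c(j)}\le1$ for small $z>0$. It follows that $\sum_nf_nz^n$ converges for small $z$. For $\psi\in\cP$, the injection $\chi\mapsto\psi\wedge(\psi\vee\chi)$ maps into $\cP$ and increases the size by a constant $d$. Since $f_n$ grows at most exponentially, $f_{n-d}/f_n$ does not tend to zero.

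In the remainder of the section we prove (i), and assume its hypothesis on $c$.

\subsection{Growth of the counting sequence}

\begin{lemma}\label{lem:growth}
We have $f_n^{1/n}\to\infty$, $\nu/p\to0$ in probability, and $f_{n-1}/f_n\to0$.
\end{lemma}

\begin{proof}
Given $\eps>0$, choose $H$ with $c(H)\le\eps\log H$. Take $H$ quantifiers followed by a conjunction of $\lfloor(n-H)/(3rc(H))\rfloor$ atoms of arity $r$, and pad with negations at the root. Each atom can be filled in $H^r$ ways, so $\liminf f_n^{1/n}\ge e^{1/(3\eps)}$.

For a given $\nu$, at most $2^{\nu+\nu/\eps}f_{n-\nu}$ sentences of size $n$ satisfy $\nu\ge\eps p$. Forming conjunctions gives $f_n\ge f_{n-\nu}f_{\nu-1}$. Only finitely many sentences have $\nu+p$ below a given bound, so $\nu\ge\eps p$ forces $\nu\ge\nu_0(n)$, where $\nu_0(n)\to\infty$. Hence
\[
\PP(\nu\ge\eps p)\le\sum_{\nu\ge\nu_0(n)}\frac{2^{\nu+\nu/\eps}}{f_{\nu-1}}\to0 .
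\]
The last claim follows from \eqref{eq:rootneg}.
\end{proof}

Prefixing a quantifier shows that $f_{n+1}\ge2f_n$, so $\sum_{k\le n}f_k\le2f_n$. Call a set of sentences of size $n$ \emph{reducible} if it has a map into the sentences of size less than $n$ whose fibres are bounded independently of $n$. By Lemma~\ref{lem:growth}, reducible sets have probability $o(1)$.

\subsection{Two operations on sentences}

A \emph{cluster} is a maximal connected set of binary nodes. It has $k\ge2$ operands, each of which is an atom or begins with a unary node. The number of $\{\wedge,\vee\}$-trees with $k$ operands is at most eight times the number with $k-1$ operands. We fix an at most eight-to-one map from the former to the latter, and apply it whenever a cluster loses an operand. Indices are left unchanged unless stated otherwise.

\emph{Merging} replaces two operands $U\psi$ and $U'\psi'$, where $U$ and $U'$ are unary nodes, by the single operand $\forall(\psi\wedge\psi')$. No level decreases, so the result is a sentence, and its size is smaller by one.

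\emph{Lifting} applies to a $(j-1)$-regular sentence and an atomic operand of the $j$th cluster on its path. Let $m$ be the level of the atom. Remove the atom and replace each of its indices $e$ by $\lceil e/2\rceil$. Then attach it to a new $\wedge$ directly above the $(l+1)$st quantifier of the path, where
\[
\lceil m/2\rceil\le l<m,\qquad l\notin\{m_1,\dots,m_{j-1}\}.
\]
For large $m$ there are at least $m/3$ choices of $l$. The result is a $j$-regular sentence of no larger size, and the lifted atom is one of its first $j$ side atoms. The original atom can therefore be recovered from a bounded amount of information.

\begin{lemma}\label{lem:regular}
For every fixed $J\geq1$, w.h.p.\ $\ph_n$ is $J$-regular, and $m_1\to\infty$ in probability.
\end{lemma}

\begin{proof}
Fix $M$, and suppose that the first node which is not a quantifier has depth less than $M$. For large $n$ it is not an atom. If it is a negation, delete it. If it is the root of a cluster, either merge the first two operands, or delete an atom among them. There are boundedly many atoms of level less than $M$, so this case is reducible. Thus w.h.p.\ $\ph_n$ begins with $M$ quantifiers.

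Assume now that $\ph_n$ is w.h.p.\ $(j-1)$-regular. At most $C^n$ sentences of size $n$ have at most $j+1$ atoms. By Lemma~\ref{lem:growth}, w.h.p.\ the path therefore meets a $j$th cluster, and its operands are not just two atoms. Let $k$ be their number.

If the first two operands begin with unary nodes, merge them. In the image, the modified subformula is rooted at the $j$th binary node of the path, or at its parent if $k=2$. So this case is reducible. The same holds if $k=2$ and the operands are an atom and a negated formula, by deleting the negation.

If $k\ge3$ and one of the first two operands is an atom, lift this atom. The reduced cluster survives as the $(j+1)$st cluster of the image. So every image has a number of preimages bounded independently of $M$. A sentence beginning with $M$ quantifiers has at least $M/3$ liftings, and there are at most $2f_n$ possible images. This case thus has probability at most $C/M+o(1)$, for every large $M$.

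In the only remaining case the sentence is $j$-regular.
\end{proof}

\begin{lemma}\label{lem:spread}
Fix $J$. W.h.p.\ no two of $a_1,\dots,a_J$ share a variable. Moreover $(m_{i+1}-m_i)\nu/p\to\infty$ in probability for $0\le i\le J$.
\end{lemma}

\begin{proof}
Consider $(J+1)$-regular sentences with $m_1\ge M$, and lift $a_i$, where $1\le i\le J$. The image is $(J+1)$-regular, with the same $a_j$ and $m_j$ for $j>i$. The original sentence is determined by the image, a bounded amount of information, and the level $m_i$.

If $a_i$ shares a variable with a later atom $a_j$, then $m_i-e=m_j-e'$ for an index $e$ of $a_i$ and an index $e'$ of $a_j$. This leaves boundedly many values for $m_i$. So the event has probability at most $C/M+o(1)$, and the first claim follows.

Next suppose that $m_{i+1}-m_i\le\eps m_i$, where $\eps<1$. Give each lifting the mass $3/m_i\le6/m_{i+1}$. Each such sentence sends out mass at least one. An image determines $m_{i+1}$ and leaves at most $\eps m_{i+1}$ values for $m_i$, so it receives mass at most $C\eps$. Hence
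\[
\PP(m_{i+1}-m_i\le\eps m_1)\le C\eps+o(1).
\]
It remains to show that $m_1\nu/p\to\infty$ in probability.

Fix $t$, and consider the $1$-regular sentences with at most $t$ negations above the first binary node. Let $e_1,\dots,e_k$ be the indices of $a_1$. Delete $a_1$ and its binary node, whose total size is at least $k+2$. Insert $k+1$ negations directly above the quantifiers numbered $e_1,\dots,e_k,m_1+1$ from the root. They are among the first $t+k+1$ negations on the path, and their positions determine $e_1,\dots,e_k$ and $m_1$. So this set is reducible.

The number of negations above the first binary node therefore tends to infinity in probability. Its conditional mean given $\ph_n^\circ$ is $(m_1+1)\nu/p$. By Markov's inequality this mean also tends to infinity in probability.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:cost}(i)]
Fix $J$. By Lemmas~\ref{lem:regular} and~\ref{lem:spread}, w.h.p.\ the first $J$ side formulas are separated atoms in the template which they define. The theory decides their closures. Call $j$ \emph{decisive} if the $j$th closure is provable and its connective is $\vee$, or if it is refutable and its connective is $\wedge$. By Lemma~\ref{lem:template}, $\ph_n$ has the same status as the closure at the first decisive index. By Remark~\ref{rem:sym}, such an index exists with probability $1-2^{-J}+o(1)$.

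Reversing all signs and all effective labels of the template negates every closure and dualizes every connective. This keeps the first decisive index and reverses the outcome. By Lemmas~\ref{lem:growth}, \ref{lem:spread} and~\ref{lem:signs} and Remark~\ref{rem:sym}, it changes the law of the template by $o(1)$ in total variation. So each outcome has probability at least $\frac12(1-2^{-J})+o(1)$. Let $J\to\infty$.
\end{proof}

\section{Conclusion and perspectives}

A random sentence of size $n$ has quantifier depth of order $n/\log n$, yet its meaning is almost always fixed by a few atoms near the top of its tree. Incompleteness is then polynomially rare, with an exponent governed by the shortest independent sentence. In set theory it remains rare exactly when the number of sentences grows superexponentially. For indices written in unary or in binary this fails, which reconciles our results with those of \cite{Be}.

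Several questions remain. Theorem~\ref{thm:exponent} determines each probability only up to a factor $n^{o(1)}$. We expect an equivalent of the form $C_{\cP}(\log n/n)^{\kappa w(\cP)}$, which would require a sharper version of Proposition~\ref{prop:ratio}. If $K\ge r+2$, then $\alpha\ge1$ and our analysis of the spine does not apply. We have not treated other connectives, nor function symbols together with growing sizes of indices. It would also be interesting to find good explicit bounds on the exponent $\theta$ of Corollary~\ref{cor:goedel} for ZFC and for PA.

\begin{thebibliography}{99}

\bibitem{Be} M. Bendkowski. A note on the asymptotic expressiveness of ZF and ZFC. arXiv:2010.10155, 2020.

\bibitem{Bo} O. Bodini. The number of closed monadic first-order formulas with $q$ quantifiers and $k$ binary connectives: a Bell--Lambert law. arXiv:2612.22050, 2026.

\bibitem{BGGG} O. Bodini, D. Gardy, B. Gittenberger and Z. Go{\l}\k{e}biewski. On the number of unary-binary tree-like structures with restrictions on the unary height. arXiv:1510.01167, 2015.

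\bibitem{BGGJ} O. Bodini, D. Gardy, B. Gittenberger and A. Jacquot. Enumeration of generalized BCI lambda-terms. \emph{Electron. J. Combin.} 20(4), P30, 2013.

\bibitem{BM} N. Broutin and C. Mailler. And/or trees: a local limit point of view. arXiv:1510.06691, 2015.

\bibitem{CJ} C. S. Calude and H. J\"urgensen. Is complexity a source of incompleteness? \emph{Adv. in Appl. Math.} 35, 2005. arXiv:math/0408144.

\bibitem{CFGG} B. Chauvin, P. Flajolet, D. Gardy and B. Gittenberger. And/or trees revisited. \emph{Combin. Probab. Comput.} 13, 2004.

\bibitem{DGKRTZ} R. David, K. Grygiel, J. Kozik, C. Raffalli, G. Theyssier and M. Zaionc. Asymptotically almost all $\lambda$-terms are strongly normalizing. \emph{Log. Methods Comput. Sci.} 9(1:02), 2013.

\bibitem{HM} J. D. Hamkins and A. Miasnikov. The halting problem is decidable on a set of asymptotic probability one. \emph{Notre Dame J. Formal Logic} 47, 2006.

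\bibitem{Ko} J. Kozik. Subcritical pattern languages for and/or trees. In \emph{Fifth Colloquium on Mathematics and Computer Science}, DMTCS Proceedings, 2008.

\bibitem{LS} H. Lefmann and P. Savick\'y. Some typical properties of large and/or Boolean formulas. \emph{Random Structures Algorithms} 10, 1997.

\bibitem{MTZ} M. Moczurad, J. Tyszkiewicz and M. Zaionc. Statistical properties of simple types. \emph{Math. Structures Comput. Sci.} 10, 2000.

\bibitem{MR} A. G. Myasnikov and A. N. Rybalov. Generic complexity of undecidable problems. \emph{J. Symbolic Logic} 73, 2008.

\bibitem{Ry} A. N. Rybalov. Generic G\"odel's incompleteness theorem. \emph{Algebra and Logic} 56(3), 232--235, 2017.

\end{thebibliography}

\end{document}
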